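# Sharp Global Well-posedness of the Zakharov–Ito System on $\mathbb R$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem for the Zakharov–Ito system
$$u_t+u_{xxx}+3uu_x+\rho\rho_x=0,\qquad \rho_t+(u\rho)_x=0,$$
in which the KdV equation is coupled to a continuity equation with no dispersion. It was known to be well-posed in $H^s(\mathbb R)\times H^s(\mathbb R)$ for $s>\frac32$, and lower regularity was left open. We prove that it is globally well-posed in $H^{-1}(\mathbb R)\times L^2(\mathbb R)$ and that neither index can be lowered. The result extends to the energy space $H^1\times L^2$ and to $H^s\times H^s$ for all $0\le s<2$.

The proof has two main ingredients. Local smoothing shows that a velocity $u$ in $H^{-1}$ still generates a bi-Lipschitz flow of particles. Along the particle paths the Lax pair is entire in the spectral parameter, and uniqueness then follows from the Phragmén–Lindelöf principle.

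*Mathematics Subject Classification.* 35Q53; 35A01; 37K10.

*Key words and phrases.* Zakharov–Ito system; Global well-posedness; Local smoothing; Lagrangian flow; Phragmén–Lindelöf principle.

## 1. Introduction

### 1.1. Problem to study

We consider the Cauchy problem
$$\begin{cases}u_t+u_{xxx}+3uu_x+\rho\rho_x=0,\\ \rho_t+(u\rho)_x=0,\\ (u,\rho)|_{t=0}=(u_0,\rho_0),\end{cases}\qquad x,t\in\mathbb R,\tag{1.1}$$
for real-valued $u$ and $\rho$. This integrable system was found by Zakharov [18] and Ito [7]. Ivanov [8] derived it, with an additional linear term, as a model for shallow water waves with constant vorticity. For $\rho=0$ it is the KdV equation.

Write $\mathcal H^{s,\sigma}=H^s(\mathbb R)\times H^\sigma(\mathbb R)$ and $\mathcal H^\infty=\bigcap_m\mathcal H^{m,m}$. Wu and Shao [17, Theorem 1.2] proved that for $m\ge2$ every datum in $\mathcal H^{m,m}$ has a unique solution in $C([0,\infty);\mathcal H^{m,m})$. By the symmetry $(t,x)\mapsto(-t,-x)$, data in $\mathcal H^\infty$ therefore have solutions for all $t\in\mathbb R$. We call these *smooth solutions*. As in [11], well-posedness has the following meaning.

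**Definition 1.1.** The problem (1.1) is *globally well-posed* in $\mathcal H^{s,\sigma}$ if, for every $T>0$, the map sending a datum in $\mathcal H^\infty$ to its smooth solution extends to a continuous map from $\mathcal H^{s,\sigma}$ to $C([-T,T];\mathcal H^{s,\sigma})$.

The extension is unique by density, and it defines a group of homeomorphisms.

**Problem.** *How far can $s$ and $\sigma$ be lowered with (1.1) remaining well-posed in $\mathcal H^{s,\sigma}$?*

### 1.2. Literature review

For the KdV equation on $\mathbb R$ the answer is known. Energy methods give well-posedness in $H^2$ (Bona–Smith [2]). Fourier restriction spaces give $L^2$ (Bourgain [3]), $H^s$ with $s>-\frac34$ (Kenig–Ponce–Vega [10]) and $H^{-3/4}$ (Christ–Colliander–Tao [5]). Killip and Vişan [11] reached $H^{-1}$ by the method of commuting flows. Molinet [14] showed that the solution map has no continuous extension to $H^s$ for $s<-1$.

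Much less is known for (1.1).

- Wu and Shao [17] proved local well-posedness in $\mathcal H^{s,s}$ for $s>\frac32$ and global well-posedness for $s\ge2$. They also proved orbital stability of the KdV solitons in the norm of $\mathcal H^{1,0}$, for data in $\mathcal H^{2,2}$.
- Hakkaev, Stanislavova and Stefanov [6] studied traveling waves and their spectral stability, and gave a local theory in $\mathcal H^{2,2}$ on the line and the circle.

The local theory in rougher Sobolev spaces is stated as an open problem in [17, Section 1.1]. The obstacle identified there is the second equation. It has no dispersion, and the usual theory of transport equations asks for $u_x\in L^1_tL^\infty_x$.

### 1.3. Main results on well-posedness

**Theorem 1.2.** *The problem (1.1) is globally well-posed in $\mathcal H^{-1,0}$. More generally, it is globally well-posed in $\mathcal H^{s,\sigma}$ in both cases of Table 1.*

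| Case | $s$ | $\sigma$ |
|---|---|---|
| (1) | $-1\le s\le1$ | $0\le\sigma<1$ |
| (2) | $1\le s<2$ | $1\le\sigma<2$ |

*Table 1: Main results*

The next theorem describes the rough solutions.

**Theorem 1.3.** *Let $(u,\rho)$ be the solution with datum $(u_0,\rho_0)\in\mathcal H^{-1,0}$.*

*(a) The solution is bounded in $\mathcal H^{-1,0}$ for $t\in\mathbb R$. Moreover $u\in L^2_{\rm loc}(\mathbb R^2)$, and (1.1), written in divergence form, holds in the sense of distributions.*

*(b) The particle flows of any smooth solutions whose data converge to $(u_0,\rho_0)$ in $\mathcal H^{-1,0}$ converge locally uniformly to one map $X(t,y)$. Each $X(t,\cdot)$ is a bi-Lipschitz homeomorphism of $\mathbb R$, and $\rho(t,X(t,y))X_y(t,y)=\rho_0(y)$ for almost every $y$.*

Both indices of $\mathcal H^{-1,0}$ are optimal.

**Theorem 1.4.** *If $s<-1$ or $\sigma<0$, then (1.1) is not well-posed in $\mathcal H^{s,\sigma}$. When $\sigma<0$, the solution map is discontinuous at the origin for every $s$ and on every time interval $[0,T]$.*

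In particular, for $s<2$ the problem is globally well-posed in $H^s\times H^s$ if and only if $s\ge0$. The range $s\ge 2$ is the one treated in [17].

### 1.4. Remarks

**Remark 1.5.** The case $s<-1$ of Theorem 1.4 is Molinet's theorem. For $\rho_0=0$, the well-posedness in $H^{-1}$ is the theorem of Killip and Vişan. Our proof uses neither their theorem nor commuting flows. Uniqueness for KdV at low regularity is also studied by Ouyang [16].

**Remark 1.6.** Several tools are adapted from earlier work.

- The Riccati variable of Section 2 is a version of the Gardner transform [15]. Such variables give a priori bounds for KdV in $H^{-1}$; see [4, 11].
- The local smoothing argument is Kato's [9], applied to a microscopic conservation law as in [11].
- Integrating in the spectral parameter to control $H^s$ norms follows [12].
- The evolution of Weyl solutions under KdV is classical; see for example [13].
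- Showing that an entire function built from two pairs of Weyl solutions must vanish is the idea of Bennewitz's proof of the Borg–Marchenko theorem [1].

What is specific to (1.1) is the control of the particle flow, and the comparison of two solutions at the same particle rather than at the same point.

**Remark 1.7.** We leave the following questions open.

- Question 1.1. Does Theorem 1.2 hold on the circle, where there is no local smoothing?
- Question 1.2. Does it hold with the vorticity term of [8], or when $\rho$ tends to a nonzero constant?
- Question 1.3. Our solutions are unique as limits of smooth solutions. Are they unique among all weak solutions with the properties in Theorem 1.3(a)?

### 1.5. Organization

Section 2 introduces the Riccati variables and their conservation laws. Section 3 states the a priori estimates. Section 4 deduces Theorems 1.2 and 1.3 from them, and Section 5 proves them. Section 6 proves Theorem 1.4.

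## 2. Preliminaries

Primes denote $x$-derivatives, $\|\cdot\|_p$ is the norm of $L^p(\mathbb R)$, and the Fourier transform is unitary. In this section all implicit constants are absolute.

Set $q=-u/2$, $v=\rho/4$ and $r=v^2$. Then (1.1) becomes
$$q_t=(-q''+3q^2+4r)',\qquad v_t=2(qv)',\tag{2.1}$$
and $r_t=2qr'+4q'r$. Smooth solutions conserve
$$M=\int(q^2+4r)\,dx,\qquad H=\int\big((q')^2+2q^3+8qr\big)\,dx.$$
For $\lambda=\kappa^2\ne0$ put
$$V=q+\lambda-\frac r\lambda,\qquad B=2q-4\lambda .$$
Direct substitution shows that (2.1) implies
$$V_t=2B'V+BV'-\tfrac12B'''.\tag{2.2}$$
This is the compatibility condition of the Lax pair $\psi''=V\psi$, $\psi_t=B\psi'-q'\psi$.

Let $\Sigma=\{\kappa\in\mathbb C:|\kappa|\ge1,\ |\arg\kappa|\le\frac{5\pi}{12}\}$. For $\kappa\in\Sigma$ define $R^\kappa_\pm=(\partial_x\mp2\kappa)^{-1}$. This is a convolution whose kernel is bounded by $e^{-2|x|\operatorname{Re}\kappa}$, and $|i\xi\mp2\kappa|\sim|\xi|+|\kappa|$. Hence
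$$\|R^\kappa_\pm f\|_2\lesssim|\kappa|^{-1/2}\|f\|_1,\qquad \|R^\kappa_\pm f\|_\infty\lesssim|\kappa|^{-1/2}\|f\|_2,\qquad \|R^\kappa_\pm f\|_\infty\le\|f\|_1.\tag{2.3}$$
We measure $(q,v)$ by
$$N_\kappa^2=\int\frac{|\hat q(\xi)|^2}{\xi^2+4|\kappa|^2}\,d\xi+\frac{\|v\|_2^2}{|\kappa|^2}.$$
This quantity depends only on $|\kappa|$, decreases with $|\kappa|$, and is at most $(\|q\|_{H^{-1}}+\|v\|_2)^2$.

**Lemma 2.1.** *There is $\varepsilon_0>0$ with the following property. If $(q,v)\in\mathcal H^{-1,0}$, $\kappa\in\Sigma$ and*
$$N_\kappa<\varepsilon_0|\kappa|^{1/2},\tag{2.4}$$
*then the Riccati equations*
$$w_\pm'\mp2\kappa w_\pm+\eta_\pm=q,\qquad \eta_\pm:=w_\pm^2+\frac r{\kappa^2},\tag{2.5}$$
*have solutions $w_\pm=w_\pm(\kappa)\in L^2$ such that:*

*(a) $\|w_\pm\|_2^2+\|\eta_\pm\|_1\lesssim N_\kappa^2$, and $(w_\pm,\eta_\pm)\in L^2\times L^1$ depends continuously on $(q,v)$. For real $\kappa$, the functions $w_\pm$ are real and $E(\kappa):=\int\eta_+\,dx\sim N_\kappa^2$.*

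*(b) If $\tilde\kappa\in\Sigma$ also satisfies (2.4) and $|\tilde\kappa|\le|\kappa|$, then $w_\pm(\kappa)-w_+(\tilde\kappa)$ is a continuous function. It depends continuously on $(q,v)$ in the supremum norm, and*
$$\|w_\pm(\kappa)-w_+(\tilde\kappa)\|_\infty\lesssim|\kappa|^{1/2}N_{\tilde\kappa}+N_{\tilde\kappa}^2 .$$

*(c) The function $p=\kappa+\frac12(w_--w_+)$ satisfies $|p-\kappa|\le|\kappa|/2$ and $p'=-(w_++w_-)p$.*

*Proof.* Write (2.5) as $w=R^\kappa_\pm(q-w^2-r/\kappa^2)$. By (2.3), for small $\varepsilon_0$ the right side is a contraction on a ball of radius $C\varepsilon_0|\kappa|^{1/2}$ in $L^2$. Its fixed point has norm $O(N_\kappa)$ and depends continuously on $(q,v)$.

For real $\kappa$ we have $E=\|w_+\|_2^2+\kappa^{-2}\|v\|_2^2\lesssim\kappa$. Therefore
$$\|R_+^\kappa q\|_2\lesssim\|w_+\|_2+\kappa^{-1/2}E\lesssim E^{1/2},$$
which completes (a).

Part (b) follows from (2.3) and the resolvent identity
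$$w_\pm(\kappa)-w_+(\tilde\kappa)=2(\pm\kappa-\tilde\kappa)R^\kappa_\pm R^{\tilde\kappa}_+q-R^\kappa_\pm\eta_\pm(\kappa)+R^{\tilde\kappa}_+\eta_+(\tilde\kappa).$$
Taking $\tilde\kappa=\kappa$ gives the bound in (c). The equation for $p$ is the difference of the two equations (2.5). ∎

For a smooth solution, $w_\pm$ is a smooth function of $t$ with values in every $H^m$, by (2.5) and the implicit function theorem. Put $m_\pm=\mp\kappa+w_\pm$, so that $m_\pm'+m_\pm^2=V$ and $2p=m_--m_+$.

**Lemma 2.2.** *Along a smooth solution, as long as (2.4) holds,*
$$\partial_tw_\pm=F_\pm',\qquad \partial_tp=(Bp)',\qquad \partial_t\eta_\pm=j_\pm',$$
*where $F_\pm=Bw_\pm\mp2\kappa q-q'$ and*
$$\begin{aligned}j_\pm&=-q''+3q^2+4r-F_\pm'\pm2\kappa F_\pm\\&=3q^2\pm4\kappa qw_\pm-4\kappa^2w_\pm^2-2(qw_\pm)'.\end{aligned}\tag{2.6}$$
*In particular, if $\varphi$ is smooth and bounded with bounded derivatives, then*
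$$\frac d{dt}\int\varphi\,\eta_+\,dx=-\int\varphi'\,(3q^2+4\kappa qw_+-4\kappa^2w_+^2)\,dx-2\int\varphi''qw_+\,dx.\tag{2.7}$$

*Proof.* Note that $F_\pm\pm4\kappa^3=Bm_\pm-\frac12B'$. Using $m_\pm'+m_\pm^2=V$ and (2.2),
$$(\partial_x+2m_\pm)F_\pm'=2B'V+BV'-\tfrac12B'''=V_t=(\partial_x+2m_\pm)\partial_tw_\pm .$$
So $Z=\partial_tw_\pm-F_\pm'\in L^2$ satisfies $Z=-2R^\kappa_\pm(w_\pm Z)$. By (2.3) and (2.4), $Z=0$. Subtracting the two equations gives the one for $p$.

The first line of (2.6) follows from $\eta_\pm=q-w_\pm'\pm2\kappa w_\pm$. Expanding it gives
$$3q^2+4r\pm4\kappa qw_\pm-2(qw_\pm)'+4\kappa^2(w_\pm'\mp2\kappa w_\pm-q).$$
By (2.5) the last term is $-4\kappa^2w_\pm^2-4r$, which gives the second line. ∎

For $b>0$ let
$$\Gamma_b=\{\lambda\in\mathbb C\setminus\{b\}:|\arg(b-\lambda)|<\pi/6\}.$$
These sectors increase to $\mathbb C$ as $b\to\infty$. Each contains the disc $|\lambda|<b/2$ and the sector $|\arg(-\lambda)|<\pi/6$. Hence, for $b\ge2$,
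$$\lambda\notin\Gamma_b\quad\Longrightarrow\quad\lambda=\kappa^2\ \text{ with }\kappa\in\Sigma,\ |\kappa|^2\ge b/2.\tag{2.8}$$
On $\overline{\Gamma_b}$ we have $|b-\lambda|^\gamma\le2\operatorname{Re}(b-\lambda)^\gamma$ for $\gamma\in\{\frac12,\frac32\}$.

**Lemma 2.3.** *Let $G$ be entire of order at most $2$, let $c\ge0$, and let $\gamma\in\{\frac12,\frac32\}$. If $|G(\lambda)|\le C\exp(c\operatorname{Re}(b-\lambda)^\gamma)$ on $\partial\Gamma_b$, then the same inequality holds in $\Gamma_b$.*

*Proof.* Apply the Phragmén–Lindelöf theorem to $G(\lambda)\exp(-c(b-\lambda)^\gamma)$. The sector has opening $\pi/3$, so any order below $3$ is allowed. ∎

## 3. Main results on a priori estimates

Fix $A,T\ge1$. Throughout this section, $(q,v)$ is a smooth solution of (2.1) with
$$\|q(0)\|_{H^{-1}}+\|v(0)\|_2\le A.$$
From now on implicit constants may depend on $A$ and $T$. They do not depend on the solution or on $\kappa$.

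**Proposition 3.1.** *There is $\kappa_0=\kappa_0(A)\ge1$ such that the following hold.*

*(a) For $\kappa\in\Sigma$ with $|\kappa|\ge\kappa_0$ and all $t\in\mathbb R$, we have $N_\kappa(t)\le\frac12\varepsilon_0|\kappa|^{1/2}$ and $N_\kappa(t)\le C_1N_\kappa(0)$, with $C_1$ absolute. In particular $\sup_{t\in\mathbb R}\|(q,v)(t)\|_{\mathcal H^{-1,0}}\le C(A)$.*

*(b) For real $\kappa\ge\kappa_0$, $L\ge1$, $x_0\in\mathbb R$ and any bounded time interval $I$,*
$$\int_I\int\frac1L\operatorname{sech}^2\Big(\frac{x-x_0}L\Big)q^2\,dx\,dt\lesssim N_\kappa(0)^2\Big(1+\frac{\kappa^2|I|}L\Big).\tag{3.1}$$

The particle flow is defined by $X_t=-2q(t,X)$ and $X(0,y)=y$. The second equation of (2.1) gives
$$v(t,X(t,y))\,X_y(t,y)=v(0,y).\tag{3.2}$$

**Proposition 3.2.** *Let $h=\log X_y$. For $|t|,|t'|\le T$, $y\in\mathbb R$ and every unit interval $J$,*
$$|X(t,y)-X(t',y)|\lesssim|t-t'|^{1/3},\qquad |h(t,y)|\lesssim1,\qquad \|h_y(t)\|_{L^1(J)}\lesssim1 .$$

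The next result replaces the usual estimate for the difference of two solutions.

**Theorem 3.3.** *For each $|t|\le T$ and $y\in\mathbb R$ there are entire functions $\alpha(\lambda)$ and $\beta(\lambda)$ with*
$$\beta(0)=0,\qquad |\alpha(\lambda)|+|\beta(\lambda)|\lesssim e^{C|\lambda|^{3/2}},\tag{3.3}$$
*which have the following property. For $\kappa\in\Sigma$ with $|\kappa|\ge\kappa_0$, set*
$$\mu_\pm=m_\pm(0,y;\kappa)-w_+(0,y;\kappa_0),\qquad a_\pm=\alpha(\kappa^2)+\mu_\pm\beta(\kappa^2).$$
*Then*
$$a_\pm=\exp\Big(\mp\kappa\big(X(t,y)-y\big)\pm4\kappa^3t+O(|\kappa|^{-1/2})\Big),\tag{3.4}$$
$$\frac{a_-}{a_+}=\exp\Big(-8\kappa^2\int_0^tp(\tau,X(\tau,y);\kappa)\,d\tau\Big).\tag{3.5}$$

The last two estimates are needed only for the higher regularities in Table 1. Define $\mathcal T_tf=(f/X_y)\circ X(t,\cdot)^{-1}$, so that $v(t)=\mathcal T_tv(0)$. For real $\kappa$ and $l=0,1,2$, define
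$$Q_l(\kappa,t)=\int\frac{\xi^{2l}}{\xi^2+4\kappa^2}|\hat q(t,\xi)|^2\,d\xi .$$

**Proposition 3.4.** *For $|t|\le T$, the operator $\mathcal T_t$ has norm $O(1)$ on $L^2$ and on $H^{1/4}$. The same holds on $H^1$ if $\|v(0)\|_4\lesssim1$, and on $H^2$ if $\|(q,v)(0)\|_{\mathcal H^{1,1}}\lesssim1$.*

**Proposition 3.5.** *For $\kappa\ge\kappa_0$ and $|t|\le T$,*
$$Q_l(\kappa,t)\lesssim Q_l(\kappa,0)+\kappa^{-d}$$
*in each case of Table 2.*

| $l$ | Additional quantities assumed to be $O(1)$ | $d$ |
|---|---|---|
| 0 | none | $2$ |
| 1 | $\Vert q(0)\Vert_2$ | $3/2$ |
| 1 | $\Vert q(0)\Vert_2$ and $\sup_{\vert t\vert\le T}\Vert q(t)\Vert_\infty$ | $2$ |
| 2 | $\Vert q(0)\Vert_{H^1}$ | $1/2$ |
| 2 | $\Vert q(0)\Vert_{H^1}$ and $\Vert v(0)\Vert_{H^1}$ | $2$ |

*Table 2: Almost conservation laws*

## 4. Proofs of the main results on well-posedness

Let $(q_n,v_n)$ be smooth solutions whose data converge to $(q_0,v_0)$ in $\mathcal H^{s,\sigma}$. It suffices to show that $(q_n,v_n)$ converges in $C([-T,T];\mathcal H^{s,\sigma})$. Indeed, interlacing two sequences then shows that the limit depends only on $(q_0,v_0)$, and a diagonal argument gives continuous dependence.

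Choose $A$ bounding all the data in $\mathcal H^{-1,0}$, and let $X_n$ be the particle flows. Since the data form a precompact set,
$$\epsilon(\kappa):=\sup_nN_\kappa\big(q_n(0),v_n(0)\big)\longrightarrow0\qquad\text{as }\kappa\to\infty .$$

### 4.1. Proof of Theorem 1.2 in $\mathcal H^{-1,0}$

**Step 1: compactness of $X_n$ and $v_n$.** By Proposition 3.2, any subsequence has a further subsequence along which $X_n\to X$ locally uniformly on $[-T,T]\times\mathbb R$. Each $X(t,\cdot)$ is bi-Lipschitz. Define $v(t)$ by (3.2), with $v(0)=v_0$.

Let $t_n\to t$. The functions $\log\partial_yX_n(t_n)$ are bounded in $L^\infty\cap W^{1,1}_{\rm loc}$, so $\partial_yX_n(t_n)\to X_y(t)$ in $L^1_{\rm loc}$. For $g\in C_c(\mathbb R)$, changing variables gives
$$\int v_n(t_n)g\,dx=\int v_n(0)\,g(X_n(t_n))\,dy\to\int v(t)g\,dx,$$
$$\|v_n(t_n)\|_2^2=\int\frac{v_n(0)^2}{\partial_yX_n(t_n)}\,dy\to\|v(t)\|_2^2 .$$
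Thus $v_n(t_n)\to v(t)$ in $L^2$. This proves that $v_n\to v$ in $C([-T,T];L^2)$.

**Step 2: compactness of $q_n$.** Let $w_n,\eta_n$ be the functions $w_+,\eta_+$ of the $n$-th solution at $\kappa_0$. We claim that $\{w_n(t):n\ge1,\ |t|\le T\}$ is precompact in $L^2$.

Since $w_n=R_+^{\kappa_0}(q_n-\eta_n)$ and $\|\eta_n\|_1\lesssim1$, Proposition 3.1(a) gives, for $\kappa\ge\kappa_0$,
$$\int_{|\xi|>\kappa}|\hat w_n|^2\,d\xi\lesssim\epsilon(\kappa)^2+\kappa^{-1}.$$
Next take $\varphi=\chi(x/L)$ in (2.7), where $\chi\ge0$ is smooth, vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. We have $|\varphi'|+|\varphi''|\lesssim L^{-1}\operatorname{sech}^2(x/L)$. So (3.1) gives, for any $\kappa\ge\kappa_0$,
$$\int_{|x|>2L}w_n(t)^2\,dx\lesssim\int_{|x|>L}\eta_n(0)\,dx+\epsilon(\kappa)^2\Big(1+\frac{\kappa^2}L\Big)+\frac1L .$$
The sequence $\eta_n(0)$ converges in $L^1$. Choosing first $\kappa$ and then $L$ makes the right side uniformly small. The claim follows from the Kolmogorov–Riesz theorem.

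By (2.5), Step 1 and the embedding $L^1\subset H^{-1}$, all the $q_n(t)$ lie in one compact subset of $H^{-1}$. For $g\in C_c^\infty$, (2.1) and (3.1) give
$$|\langle q_n(t)-q_n(t'),g\rangle|\lesssim_g|t-t'|+\epsilon(\kappa)^2(1+\kappa^2|t-t'|).$$
So these pairings are equicontinuous in time. By the Arzelà–Ascoli theorem, a further subsequence converges in $C([-T,T];H^{-1})$.

**Step 3: two limits have the same particle flow.** Let $(q^i,v^i,X^i)$, $i=1,2$, be two subsequential limits. By Lemma 2.1(b), for each $\kappa\in\Sigma$ with $|\kappa|\ge\kappa_0$ the functions $p_n$ converge uniformly along these subsequences, to $p^i$.

Fix $(t,y)$. By the same lemma, the numbers $\mu_\pm$ of Theorem 3.3 converge to limits that depend only on $(q_0,v_0)$. These limits satisfy
$$\mu_--\mu_+=2p(0,y;\kappa)=2\kappa\big(1+O(|\kappa|^{-1/2})\big),\qquad|\mu_--\mu_+|\ge|\kappa| .$$
By (3.3) and Montel's theorem, we may pass to further subsequences along which $(\alpha_n,\beta_n)\to(\alpha^i,\beta^i)$ locally uniformly. Statements (3.3)–(3.5) then hold for the limits, with $a^i_\pm=\alpha^i+\mu_\pm\beta^i$.

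Define
$$D=\beta^1\alpha^2-\alpha^1\beta^2,\qquad\delta=X^1(t,y)-X^2(t,y),$$
where the superscripts label the two limits. Then $D$ is entire of order at most $\frac32$, $D(0)=0$, and
$$(\mu_--\mu_+)D(\kappa^2)=a_-^1a_+^2-a_+^1a_-^2.\tag{4.1}$$
The factors $e^{\pm4\kappa^3t}$ of (3.4) cancel in each product on the right. Hence the entire function
$$G(\lambda)=D(\lambda)-\frac{\sinh(\delta\sqrt\lambda)}{\sqrt\lambda}$$
satisfies $G(0)=-\delta$ and
$$|G(\kappa^2)|\lesssim|\kappa|^{-3/2}e^{|\delta||\kappa|}\qquad(\kappa\in\Sigma,\ |\kappa|\ge\kappa_0).$$

Let $b\ge b_0:=2\kappa_0^2$. On $\partial\Gamma_b$ we use (2.8) and the inequality $|\lambda|^{1/2}\le b^{1/2}+2\operatorname{Re}(b-\lambda)^{1/2}$. Lemma 2.3 then gives
$$|G(\lambda)|\le C_*b^{-3/4}\exp\Big(|\delta|b^{1/2}+2|\delta|\operatorname{Re}(b-\lambda)^{1/2}\Big),\qquad\lambda\in\Gamma_b,\tag{4.2}$$
with $C_*=C_*(A,T)$.

Suppose $0<|\delta|\le b_0^{-1/2}$. Taking $b=\delta^{-2}$ and $\lambda=0$ in (4.2) gives
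$$|\delta|\le C_*e^3|\delta|^{3/2}.$$
Therefore either $\delta=0$ or $|\delta|\ge\delta_0$, where $\delta_0>0$ depends only on $A$ and $T$. But $X^1(t,y)-X^2(t,y)$ is continuous in $t$ and vanishes at $t=0$. We conclude that $X^1=X^2=:X$. By (3.2), also $v^1=v^2$.

**Step 4: the two limits coincide.** Now $\delta=0$, and letting $b\to\infty$ in (4.2) gives $D\equiv0$. By (4.1) and (3.5) at $\kappa=\kappa_0$,
$$\int_0^tp^1(\tau,X(\tau,y);\kappa_0)\,d\tau=\int_0^tp^2(\tau,X(\tau,y);\kappa_0)\,d\tau$$
for all $t$ and $y$. The integrands are continuous and each $X(t,\cdot)$ is onto, so $p^1=p^2$ at $\kappa_0$.

By Lemma 2.1(c), $p$ determines both $w_--w_+$ and $w_-+w_+$. Hence $w_+^1=w_+^2$, and (2.5) gives $q^1=q^2$.

All subsequential limits agree, so the whole sequence $(q_n,v_n)$ converges in $C([-T,T];\mathcal H^{-1,0})$. The whole sequence $X_n$ converges as well. ∎

### 4.2. Proof of Theorem 1.2 in the remaining cases

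In view of Section 4.1, it is enough to prove that
$$\lim_{\kappa_1\to\infty}\ \sup_{n,\ |t|\le T}\ \int_{|\xi|>\kappa_1}\big(|\xi|^{2s}|\hat q_n|^2+|\xi|^{2\sigma}|\hat v_n|^2\big)\,d\xi=0.\tag{4.3}$$

**The component $v$.** Let $\nu=\frac14$ if $\sigma<\frac14$, let $\nu=1$ if $\frac14\le\sigma<1$, and let $\nu=2$ in Case (2). Recall that $H^{1/4}\subset L^4$. By Proposition 3.4 and interpolation, the transport operators of the solutions $(q_n,v_n)$ are uniformly bounded on $H^\nu$ and on $H^\sigma$.

Given $\varepsilon>0$, choose $g\in H^\nu$ with $\|v_n(0)-g\|_{H^\sigma}<\varepsilon$ for all large $n$. Then $v_n(t)$ is the sum of a term bounded in $H^\nu$ and a term of size $O(\varepsilon)$ in $H^\sigma$. Since $\nu>\sigma$, this proves (4.3) for $v_n$.

**The component $q$.** Suppose first that $s=l-1$ with $l\in\{0,1,2\}$. The tail of $q_n$ in (4.3) is then $O(Q_l(\kappa_1,t))$. Also $Q_l(\kappa_1,0)\to0$ uniformly on compact subsets of $H^{l-1}$. So Proposition 3.5 applies directly.

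Next let $l-1<s<l$. Then
$$\int_{\kappa_1}^\infty\kappa^{2s+1-2l}Q_l(\kappa,t)\,d\kappa\sim_s\int\xi^{2l}(\xi^2+\kappa_1^2)^{s-l}|\hat q(t,\xi)|^2\,d\xi .$$
The right side dominates the tail of $q$ in (4.3). At $t=0$ it tends to zero as $\kappa_1\to\infty$, uniformly on compact subsets of $H^s$. Thus (4.3) follows from Proposition 3.5 whenever $\kappa^{2s+1-2l-d}$ is integrable at infinity.

The first, second and fifth lines of Table 2 cover $-1<s<0$, $0<s<\frac34$ and $1<s<2$ respectively. For $\frac34\le s<1$, the case $s=\frac58$ already gives a uniform bound in $L^\infty$, and the third line applies. ∎

### 4.3. Proof of Theorem 1.3

Part (b) was proved in Section 4.1, and the global bound in (a) is Proposition 3.1(a). Let $(q,v)$ be the limit of $(q_n,v_n)$. To pass to the limit in (2.1), it remains to show that $q_n\to q$ strongly in $L^2_{\rm loc}$.

Let $\omega=\operatorname{sech}^2x$, and let $\|\cdot\|_\omega$ be the norm of $L^2([-T,T]\times\mathbb R;\omega\,dx\,dt)$. By (3.1), $q_n$ is bounded in this space, so $q_n\rightharpoonup q$ there.

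For fixed real $\kappa\ge\kappa_0$, the functions $w_+(\kappa)$ of the $n$-th solution converge in $C([-T,T];L^2)$ to that of $(q,v)$, which we call $w$. Taking $\varphi=\tanh x$ in (2.7), we obtain
$$3\limsup_n\|q_n\|_\omega^2\le C\epsilon(\kappa)^2-\iint\omega\,(4\kappa qw-4\kappa^2w^2)-2\iint\omega'qw .\tag{4.4}$$

We claim that $\|2\kappa w+q\|_\omega\to0$ as $\kappa\to\infty$. Write $w=Rq-R\eta$, with $R=R^\kappa_+$ and $\eta=w^2+r/\kappa^2$. Since $\omega(x)\le e^{2|x-x'|}\omega(x')$, the operators $-2\kappa R$ form an approximate identity on $L^2(\omega\,dx)$. For the same reason,
$$\|\omega^{1/2}Rf\|_2\lesssim\kappa^{-1/2}\|\omega^{1/2}f\|_1 .$$
As $\|w(t)\|_2\lesssim1$, it follows that
$$\|R\eta\|_\omega\lesssim\kappa^{-1/2}\big(\|w\|_\omega+\kappa^{-2}\big).$$
For large $\kappa$ this gives first $\|w\|_\omega\lesssim\kappa^{-1}$ and then $\kappa\|R\eta\|_\omega\lesssim\kappa^{-1/2}$. The claim follows.

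Since $|\omega'|\le2\omega$, the right side of (4.4) therefore tends to $3\|q\|_\omega^2$ as $\kappa\to\infty$. Together with weak convergence, this gives $\|q_n-q\|_\omega\to0$. ∎

## 5. Proofs of the a priori estimates

### 5.1. Idea of the proofs

A wave of frequency $\xi$ in the first component travels with speed $3\xi^2$, while the particles carrying $v$ move slowly. High frequencies therefore cross each particle quickly. The flow is governed by the time integral of $q'$ along a path, and this integral is much better behaved than $q'$ itself. The conservation law for $p$ expresses it through quantities that local smoothing controls.

The potential $V$ has a pole at $\lambda=0$. At a fixed point $x$, the time evolution of the Lax pair inherits this pole. Along a particle path, however, $B$ is replaced by $B-2q=-4\lambda$, and the pole disappears. This is the reason the functions in Theorem 3.3 are entire.

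### 5.2. Proof of Proposition 3.1

Let $\kappa$ be real. As long as (2.4) holds, $E(\kappa)$ is conserved by (2.7). Lemma 2.1(a) then gives $N_\kappa(t)\le C_1N_\kappa(0)\le C_1A$. Set
$$\kappa_0=\max\{1,(2C_1A/\varepsilon_0)^2\}.$$
For $\kappa\ge\kappa_0$, a continuity argument shows that these bounds hold for all $t$. Since $N_\kappa$ depends only on $|\kappa|$, they also hold for complex $\kappa$. Finally $\|q\|_{H^{-1}}+\|v\|_2\lesssim\kappa_0N_{\kappa_0}$, which proves (a).

For (b), take $\varphi=\tanh((x-x_0)/L)$ in (2.7). Since $|\varphi''|\le2\varphi'$ and $\kappa\ge1$,
$$\begin{aligned}3\int_I\!\int\varphi'q^2&\le2E(\kappa)+\int_I\!\int\varphi'\,(8\kappa|qw_+|+4\kappa^2w_+^2)\\&\le2E(\kappa)+\int_I\!\int\varphi'\,(q^2+20\kappa^2w_+^2).\end{aligned}$$
Now use $\varphi'\le1/L$ and $\|w_+\|_2^2\le E(\kappa)\lesssim N_\kappa(0)^2$. ∎

In particular, for every interval $J^*$ of length $O(1)$,
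$$\int_{-T}^T\|q(t)\|_{L^2(J^*)}^2\,dt\lesssim1 .\tag{5.1}$$

### 5.3. Proof of Proposition 3.2

By Lemma 2.2 there is a function $Y(t,x)$ with $Y_x=p$ and $Y_t=Bp$. Along a particle path,
$$\frac d{dt}Y(t,X)=(B-2q)p=-4\kappa^2p(t,X).\tag{5.2}$$
In the rest of this proof $\kappa=\kappa_0$, so $p$ is real and $p\sim1$.

**Displacement.** We may assume $0<|t-t'|\le1$. Put $x_0=X(t',y)$ and $\ell=|t-t'|^{1/3}$. Compare $Y(\cdot,x_0)$ with the average of $Y$ over $[x_0,x_0+\ell]$. By (5.1),
$$\begin{aligned}|Y(t,x_0)-Y(t',x_0)|&\lesssim\ell+\frac1\ell\bigg|\int_{t'}^t\!\int_{x_0}^{x_0+\ell}|B|\,dx\,d\tau\bigg|\\&\lesssim\ell+|t-t'|+\ell^{-1/2}|t-t'|^{1/2}\lesssim|t-t'|^{1/3}.\end{aligned}$$
By (5.2), $|Y(t,X(t,y))-Y(t',x_0)|\lesssim|t-t'|$. Since $Y_x\sim1$, we get $|X(t,y)-x_0|\lesssim|t-t'|^{1/3}$.

**The Jacobian.** Let $\Omega=w_++w_-=-p'/p$. From $h_t=-2q'(t,X)$ and $p_t=(Bp)'$ we find
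$$\frac d{dt}\big(h+\log p(t,X)\big)=4\kappa_0^2\,\Omega(t,X).$$
Therefore
$$h(t,y)=\log\frac{p(0,y)}{p(t,X)}+4\kappa_0^2\int_0^t\Omega(\tau,X(\tau,y))\,d\tau,\tag{5.3}$$
$$h_y(t,y)=-\Omega(0,y)+\Omega(t,X)X_y+4\kappa_0^2\int_0^t\Omega'(\tau,X(\tau,y))X_y(\tau,y)\,d\tau.\tag{5.4}$$

The paths starting in $J$ remain in an interval $J^*$ of length $O(1)$. By (2.5) and the bound $\|w_\pm\|_2+\|\eta_\pm\|_1\lesssim1$,
$$\|w_\pm\|_{L^\infty(J^*)}+\|w_\pm'\|_{L^1(J^*)}\lesssim1+\|q\|_{L^2(J^*)}.\tag{5.5}$$
The right side has time integral $O(1)$ by (5.1). So (5.3) gives $|h|\lesssim1$. Integrating the absolute value of (5.4) over $J$ and changing variables gives $\|h_y\|_{L^1(J)}\lesssim1$. ∎

### 5.4. Proof of Theorem 3.3

Fix $y$ and write $\theta=w_+(\kappa_0)$. By Lemma 2.2 there are functions $W_\pm(t,x;\kappa)$ with
$$\partial_xW_\pm=w_\pm,\qquad\partial_tW_\pm=F_\pm,\qquad W_\pm(0,y)=0.$$
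Put
$$\psi_\pm=\exp\big(\mp\kappa(x-y)\pm4\kappa^3t+W_\pm\big).$$
Then $\psi_\pm'=m_\pm\psi_\pm$, and $\psi_\pm$ solves both equations of the Lax pair.

**Step 1: the entire functions.** The pair $(f,g)=(\psi_\pm,\psi_\pm')(t,X(t,y))$ satisfies
$$\dot f=-q'f-4\lambda g,\qquad \dot g=-\big(q''+4\lambda q+4\lambda^2-4r\big)f+q'g,\tag{5.6}$$
with coefficients evaluated at $(t,X(t,y))$. This system is polynomial in $\lambda$.

Let $\alpha(\lambda)$ and $\beta(\lambda)$ be the values of $f(t)$ for the solutions of (5.6) with initial values $(1,\theta(0,y))$ and $(0,1)$ respectively. They are entire. By Gronwall's inequality they have order at most $2$, with constants that may depend on the solution.

At $\lambda=0$ the first equation reads $\dot f=-q'f$, so $\beta(0)=0$. By linearity,
$$a_\pm=\psi_\pm(t,X(t,y)).$$
The function $\log(\psi_-/\psi_+)$ has $x$-derivative $2p$ and $t$-derivative $2Bp$, and it vanishes at $(0,y)$. Hence (3.5) follows from (5.2).

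**Step 2: the asymptotics.** To prove (3.4) we must show that
$$|W_\pm(t,X(t,y);\kappa)|\lesssim|\kappa|^{-1/2}.$$
We first bound $W^0:=W_+(\kappa_0)$. Let $\chi$ be a fixed bump function of integral one, translated to be centered at $y$. Since $\|\theta\|_2\lesssim1$,
$$\Big|W^0(t,x)-\int\chi W^0(t)\Big|\lesssim(1+|x-y|)^{1/2}.$$
By (5.1) and an integration by parts,
$$\Big|\int\chi\,\big(W^0(t)-W^0(0)\big)\Big|=\Big|\int_0^t\!\int\chi\,\big((2q-4\kappa_0^2)\theta-2\kappa_0q-q'\big)\Big|\lesssim1 .$$
Since $W^0(0,y)=0$ and $|X-y|\lesssim1$, these estimates give $|W^0(t,X(t,y))|\lesssim1$.

For general $\kappa$, let $\Lambda_\pm=\int_{-\infty}^x\eta_\pm$. Then $|\Lambda_\pm|\lesssim1$. Also $\partial_t\Lambda_\pm=j_\pm$, because $j_\pm$ vanishes at infinity. By (2.5) and (2.6), the function
$$Z_\pm(\kappa)=\pm2\kappa W_\pm-\Lambda_\pm-w_\pm$$
satisfies
$$\partial_xZ_\pm=-q,\qquad\partial_tZ_\pm=q''-3q^2-4r .$$
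These derivatives depend neither on $\kappa$ nor on the sign. Thus $Z_\pm(\kappa)-Z_+(\kappa_0)$ takes the same value at $(t,X(t,y))$ as at $(0,y)$. This gives
$$2|\kappa|\,|W_\pm(t,X)|\lesssim|W^0(t,X)|+1+\sup_{|\tau|\le T}\|w_\pm(\tau;\kappa)-\theta(\tau)\|_\infty\lesssim|\kappa|^{1/2},$$
where the last step uses Lemma 2.1(b). This proves (3.4).

**Step 3: the uniform growth bound.** We have $|\mu_\pm|\lesssim|\kappa|$ and $|\mu_--\mu_+|=2|p(0,y)|\ge|\kappa|$. Moreover
$$\beta=\frac{a_--a_+}{\mu_--\mu_+},\qquad\alpha=a_+-\mu_+\beta .$$
By (3.4) and (2.8), the bound in (3.3) therefore holds outside $\Gamma_{b_0}$, where $b_0=2\kappa_0^2$. On $\partial\Gamma_{b_0}$ we have $|\lambda|^{3/2}\lesssim1+\operatorname{Re}(b_0-\lambda)^{3/2}$. Lemma 2.3 with $\gamma=\frac32$ extends the bound to $\Gamma_{b_0}$, with constants depending only on $A$ and $T$. ∎

### 5.5. Proof of Proposition 3.4

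The operator $\mathcal T_t$ is multiplication by $e^{-h}$ followed by composition with $X(t,\cdot)^{-1}$. By Proposition 3.2, it is bounded on every $L^p$, and the composition is bounded on $H^\nu$ for $0\le\nu\le1$. Below, $J$ and $J^*$ are as in Section 5.3.

**The space $H^{1/4}$.** On each interval of length $O(1)$, the function $e^{-h}$ is a constant plus a superposition of indicator functions of half-lines, with total weight $O(1)$. Such indicator functions are uniformly bounded multipliers on $H^\nu$ for $0\le\nu<\frac12$ [19]. A partition of unity gives the bound on $H^{1/4}$.

**The space $H^1$.** If $\|v(0)\|_4\lesssim1$, then $\|r(t)\|_2\lesssim1$. By (2.5) and (5.5),
$$\|w_\pm'\|_{L^2(J^*)}\lesssim1+\|q\|_{L^2(J^*)}.$$
So (5.4) and (5.1) give $\|h_y\|_{L^2(J)}\lesssim1$. Hence $e^{-h}$ is a bounded multiplier on $H^1$.

**The space $H^2$.** Suppose the data are bounded in $\mathcal H^{1,1}$. Conservation of $M$ and $H$ bounds $q$ in $H^1$, and the previous case bounds $v$ in $H^1$. By (2.3) and (2.5), the functions $w_\pm$ are then bounded in $L^\infty$, hence in $H^1$, and hence in $H^2$.

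Now (5.4) gives $|h_y|\lesssim1$, and differentiating it gives $\|h_{yy}\|_{L^2(J)}\lesssim1$. So both the multiplication and the composition are bounded on $H^2$. ∎

### 5.6. Proof of Proposition 3.5

The case $l=0$ is Proposition 3.1(a). In the other cases, conservation of $M$ gives $\|q(t)\|_2\lesssim1$. Writing $w=w_+(\kappa)$ and $\eta=\eta_+(\kappa)$, we then have $\|w\|_2^2+\|\eta\|_1\lesssim\kappa^{-2}$.

Let $K=4\kappa^2(4\kappa^2-\partial_x^2)^{-1}$, which is convolution with $\kappa e^{-2\kappa|x|}$. Since $w=R^\kappa_+(q-\eta)$, we have $4\kappa^2\|w\|_2^2=\langle K(q-\eta),q-\eta\rangle$. Thus
$$M-4\kappa^2E(\kappa)=Q_1+2\langle Kq,\eta\rangle-\langle K\eta,\eta\rangle .\tag{5.7}$$

**The case $l=1$.** The left side of (5.7) is conserved, and the last term is $O(\kappa^{-3})$. The middle term is $O(\kappa^{-2}\|Kq\|_\infty)$, where
$$\|Kq\|_\infty\lesssim\min\{\kappa^{1/2}\|q\|_2,\ \|q\|_\infty\}.$$
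This proves the second and third lines of Table 2.

**The case $l=2$.** Conservation of $M$ and $H$ gives $\|q(t)\|_{H^1}\lesssim1$. Let
$$z=q+2\kappa w=w'+\eta=R^\kappa_+q'-2\kappa R^\kappa_+\eta .$$
Then $\|z\|_2\lesssim\kappa^{-1}$ and $4\kappa^2\eta=q^2+4r-2qz+z^2$. Also $4\kappa^2Q_1=\|q'\|_2^2-Q_2$. So (5.7) gives
$$\begin{aligned}H-4\kappa^2\big(M-4\kappa^2E(\kappa)\big)=Q_2&+2\langle(1-K)q,q^2\rangle+\langle Kq,4qz-2z^2\rangle\\&+8\langle(1-K)q,r\rangle+4\kappa^2\langle K\eta,\eta\rangle .\end{aligned}\tag{5.8}$$
The left side is again conserved.

The terms $\langle(1-K)q,q^2\rangle$ and $\langle Kq,z^2\rangle$ are $O(\kappa^{-2})$. For the remaining term in the first line, use $z=\eta+(z'-q')/(2\kappa)$ and $\int q^2q'=0$ to write
$$\langle Kq,qz\rangle=\langle qKq,\eta\rangle-\frac1{2\kappa}\langle(qKq)',z\rangle+\frac1{2\kappa}\langle q(1-K)q,q'\rangle .$$
This is $O(\kappa^{-2})$, because $\|(1-K)q\|_2\lesssim\kappa^{-1}$.

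The second line of (5.8) is $O(\kappa^{-1/2})$, since $\|(1-K)q\|_\infty\lesssim\kappa^{-1/2}$ and $\langle K\eta,\eta\rangle\lesssim\kappa^{-3}$. This proves the fourth line of Table 2.

Finally, suppose also that $\|v(0)\|_{H^1}\lesssim1$. Then $\|r(t)\|_{H^1}\lesssim1$ by Proposition 3.4. Moreover
$$\|w\|_\infty\lesssim\kappa^{-1}\|q\|_\infty+\|\eta\|_1\lesssim\kappa^{-1},$$
so $\|\eta\|_2\lesssim\kappa^{-2}$. The second line of (5.8) is now $O(\kappa^{-2})$, which proves the last line of Table 2. ∎

## 6. Sharpness of the indices

We prove Theorem 1.4.

**Proof for $s<-1$.** Smooth solutions with $\rho_0=0$ have $\rho\equiv0$, and $u$ solves KdV. A continuous extension of the solution map to $\mathcal H^{s,\sigma}$ would thus extend the KdV solution map continuously to $H^s$. This is impossible by [14].

**Proof for $\sigma<0$.** Fix a nonzero $f\in C_c^\infty(\mathbb R)$ and take
$$q_n(0)=0,\qquad v_n(0)=f(x)\cos(nx).$$
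These data tend to zero in $\mathcal H^{s,\sigma}$ for every $s$, and they are bounded in $\mathcal H^{0,0}$. We show that $q_n$ does not tend to zero even in $\mathcal D'((0,T)\times\mathbb R)$.

Suppose that it does. Choose a nonzero $\zeta\in C_c^\infty(0,T)$ with $\zeta\ge0$, and set
$$G_n(x)=\int\zeta(t)\,(3q_n^2+4v_n^2)\,dt\ \ge0 .$$
The first equation of (2.1) gives $G_n'\to0$ in $\mathcal D'(\mathbb R)$. Conservation of $M$ bounds $G_n$ in $L^1$. Every vague limit point of $G_n$ is therefore a constant with finite mass, and so is zero. Hence $\int_JG_n\to0$ for every bounded interval $J$.

On the other hand, by (3.2) and Proposition 3.2, all the functions $v_n(t)$ with $0\le t\le T$ are supported in one bounded interval $J$. They also satisfy
$$\|v_n(t)\|_2^2\gtrsim\|v_n(0)\|_2^2\longrightarrow\tfrac12\|f\|_2^2>0 .$$
So $\int_JG_n$ stays bounded away from zero, which is a contradiction. ∎
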